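\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\title{Lattices of translated Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\textsf{#1}}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\wo}{\omega_\circ}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Roots}{\mathrm{R}}
\newcommand{\rf}{\mathrm{r}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\Brick}{\mathsf{Brick}}
\DeclareMathOperator{\Inv}{Inv}
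\DeclareMathOperator{\Dem}{Dem}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
Fix an element~$z$ of a Coxeter group, and let~$*$ be the Demazure product.
We classify the Bruhat intervals~$[\pi, z*\pi]$, and in Weyl groups the corresponding Richardson varieties, up to translation.
The classes form a lattice congruence of the weak order, and each of them fills a simplicial cone.
In a finite Coxeter group, this congruence is the common refinement of the subword complex equivalences obtained by varying a reduced expression of the longest element inside an otherwise arbitrary word.
It follows that the Minkowski sum of the corresponding brick polyhedra is always simple, and that its bounded graph is always the Hasse diagram of a lattice.
Coxeter elements give back the Cambrian lattices and the generalized associahedra.
\end{abstract}

\maketitle

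\tableofcontents

\section{Introduction}

The Cambrian congruence of a Coxeter element~$c$ is a lattice congruence of the weak order whose quotient generalizes the Tamari lattice~\cite{Reading-Cambrian}.
Its classes admit three quite different descriptions.
They are the maximal cones of a simplicial fan, normal to a generalized associahedron~\cite{ReadingSpeyer-fans, HohlwegLangeThomas}.
They are the sets of linear extensions of the facets of a subword complex~\cite{CeballosLabbeStump, PilaudStump}.
Finally, N.~Bergeron, L.~Gagnon, H.~Spink and V.~Tewari~\cite{BGST} discovered that they tell which of the toric Richardson varieties~$X_w^{wc}$ coincide after translation by~$w^{-1}$ (see also~\cite{DSBW} for overlapping results on the intervals~$[w,wc]$).

N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud~\cite{BCCP} extended the second description.
Any non-empty subword complex~$\SC(Q,\omega)$ of a finite Coxeter group yields an equivalence relation~$\equiv_{Q,\omega}$ on the weak order interval~$[e,\omega]_R$.
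They proved that it is a lattice congruence in the case of pipe dreams, and conjectured the same for all alternating words (see~\cite{Cartier} for type~$A$).
For other words, it is often not a congruence, and the graph of the brick polyhedron~$\Brick(Q,\omega)$ of~\cite{JahnStump} need not define a lattice.
Even for alternating words, this polyhedron need not be simple.

This paper shows that all three descriptions survive when the Coxeter element is replaced by an \emph{arbitrary} element~$z$ of the group.
We start from the third one.
Let~$*$ denote the Demazure product, and write~$\pi \equiv_z \sigma$ when the translation~$x \mapsto x\pi^{-1}\sigma$ is an isomorphism from the Bruhat interval~$[\pi, z*\pi]$ to the Bruhat interval~$[\sigma, z*\sigma]$.
The necessary background is gathered in Section~\ref{sec:preliminaries}.
In Section~\ref{sec:lattice}, we prove the next two statements for any Coxeter system~$(W,S)$ of finite rank.

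\begin{theoremA}
\label{thm:A}
For any~$z, \omega \in W$, the relation~$\equiv_z$ is a lattice congruence of~$[e,\omega]_R$.
It contracts a cover relation~$\pi \lessdot \pi s$ of the weak order if and only if~$\pi s \not\le z*\pi$ in Bruhat order.
\end{theoremA}

\begin{theoremA}
\label{thm:B}
Each class of~$\equiv_z$ has the form~$\set{\sigma \in W}{\Cone \subseteq \sigma(\Phi^+)}$ for a set~$\Cone$ of $|\supp(z)|$ linearly independent roots.
\end{theoremA}

We thus obtain a family of congruences indexed by~$W$, which get finer as~$z$ goes up in Bruhat order.
When~$z$ is a Coxeter element, $\equiv_z$ is the Cambrian congruence (Example~\ref{exm:Cambrian}), which Theorem~\ref{thm:A} describes by a single comparison in Bruhat order.

We return to subword complexes in Section~\ref{sec:subwordComplexes}, where~$W$ is finite with longest element~$\wo$.
Consider a word~$PQP'$, where~$Q$ is a reduced expression of~$\wo$ while~$P$ and~$P'$ are arbitrary.
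Whatever the defects of~$\equiv_{PQP',\omega}$ for one choice of~$Q$, they disappear when all choices are considered together.

\begin{theoremA}
\label{thm:C}
Let~$P$ and~$P'$ be any two words on~$S$, let~$\omega \in W$, and set
\[
z := \Dem(P) * \big( \wo \Dem(P') \wo \big) * \big( \wo\omega^{-1} \big).
\]
Let~$Q$ range over all reduced expressions of~$\wo$. Then
\begin{enumerate}
\item the common refinement of the relations~$\equiv_{PQP',\omega}$ is the lattice congruence~$\equiv_z$ of~$[e,\omega]_R$,
\item the Minkowski sum~$\sum_Q \Brick(PQP',\omega)$ is a simple polyhedron of dimension~$|\supp(z)|$, whose bounded oriented graph is the Hasse diagram of the lattice~$[e,\omega]_R/{\equiv_z}$.
\end{enumerate}
\end{theoremA}

Taking~$\omega = \wo$, every element~$z$ of every finite Coxeter group thus has its own simple polytope, which realizes~$W/{\equiv_z}$ in the way associahedra realize Cambrian lattices.
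Taking~$P$ and~$P'$ empty instead, we find that the lattices of acyclic pipe dreams of~\cite{BCCP} are quotients of our lattices (Corollary~\ref{coro:pipeDreams}).
We stress that Theorem~\ref{thm:C} is a counterpart of the conjectures of~\cite{BCCP} and not a proof of them.
It requires no alternation, but it deals with all expressions~$Q$ at once.

Section~\ref{sec:further} is devoted to the geometric meaning of~$\equiv_z$ when~$W$ is the Weyl group of a complex semisimple group~$G$.
We denote by~$X_u^v \subseteq G/B$ the Richardson variety of a Bruhat interval~$[u,v]$.

\begin{theoremA}
\label{thm:D}
For~$\pi \in W$, let~$Y_z(\pi) := \pi X_{\pi^{-1}}^{(z*\pi)^{-1}}$. Then~$Y_z(\pi) = Y_z(\sigma)$ if and only if~$\pi \equiv_z \sigma$.
\end{theoremA}

These Richardson varieties are in general not toric.
They include all components of the degenerations of Lusztig varieties constructed by A.~Knutson, M.~Sanchez and M.~Sherman-Bennett~\cite{KSSB}.

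Let us finally mention that in finite simply laced types, the criterion~$\pi s \not\le z*\pi$ has a meaning for preprojective algebras (Section~\ref{subsec:preprojective}).
In these types, once~$\equiv_z$ is known to be generated by these cover relations, its lattice property and the regularity of its quotient can also be derived from~\cite{DIRRT}.
Our arguments do not use representation theory, and are the same in all types.

\section{Preliminaries on Coxeter groups}
\label{sec:preliminaries}

\subsection{Weak order}

Our reference is~\cite{BjornerBrenti}.
Let~$(W,S)$ be a Coxeter system of finite rank, with roots~$\Phi = \Phi^+ \sqcup \Phi^-$, simple roots~$\alpha_s$, reflections~$s_\beta$ and length~$\ell$.
The \defn{support}~$\supp(z)$ is the set of letters in any reduced expression of~$z$.
A product~$xy$ is \defn{reduced} if~$\ell(xy) = \ell(x) + \ell(y)$.
In that case, the inversion sets~$\Inv(x) := \Phi^+ \cap x(\Phi^-)$ satisfy~$\Inv(xy) = \Inv(x) \sqcup x(\Inv(y))$.

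Throughout the paper, $\le$ and~$[u,v]$ refer to the \defn{Bruhat order}.
For~$\beta \in \Phi^+$, we have~$s_\beta x > x$ if and only if~$x^{-1}(\beta) \in \Phi^+$.
The \defn{weak order}~$\le_R$ is the inclusion of inversion sets.
We denote its intervals by~$[u,v]_R$.
The word \defn{cover} always means a cover relation~$\pi \lessdot \pi s$ of the weak order.

A \defn{gallery} is a path in the unoriented Hasse diagram of the weak order.
A shortest gallery from~$\pi$ to~$\sigma$ only crosses reflection hyperplanes separating~$\pi$ from~$\sigma$.
A subset of~$W$ is \defn{convex} if it contains all shortest galleries between its elements.
Any set~$\set{\sigma \in W}{\Cone \subseteq \sigma(\Phi^+)}$ with~$\Cone \subseteq \Phi$ is convex. In particular, so is~$[e,\omega]_R$.

Let~$s \ne t$ in~$S$ generate a finite subgroup~$W_{s,t}$, and let~$\pi \in W$ with~$\pi s > \pi$ and~$\pi t > \pi$.
The coset~$\pi W_{s,t}$ is a \defn{polygon} of the weak order.
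All products~$\pi a$ with~$a \in W_{s,t}$ are reduced, and the covers of the polygon are the~$\pi a \lessdot \pi a r$ with~$a \in W_{s,t}$, $r \in \{s,t\}$ and~$ar > a$.
Such a cover is \defn{parallel to~$s$} if~$ar = sa$.
Exactly two covers are parallel to~$s$, namely the bottom cover~$\pi \lessdot \pi s$ and the opposite top cover.
Since~$[e,\omega]_R$ is a finite polygonal lattice, N.~Reading's description of the congruences of such lattices reads as follows.

\begin{proposition}[{\cite[Sect.~9-6]{Reading-chapter}}]
\label{prop:polygons}
Let~$E$ be a set of covers of~$[e,\omega]_R$.
Assume that for each polygon~$\pi W_{s,t} \subseteq [e,\omega]_R$ and each ordering of~$s$ and~$t$, if~$E$ contains a cover parallel to~$s$, then it contains all covers of this polygon which are not parallel to~$t$.
Then~$E$ is the set of covers contracted by a lattice congruence of~$[e,\omega]_R$, whose classes are the connected components of~$E$.
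\end{proposition}

We will also use that in a quotient of a finite lattice, a class~$X$ is covered by a class~$Y \ne X$ if and only if some element of~$X$ is covered by some element of~$Y$, see~\cite[Sect.~9-5]{Reading-chapter}.

\subsection{Demazure product}

The \defn{Demazure product} is the associative product on~$W$ such that~$s*x = \max(x,sx)$ and~$x*s = \max(x,xs)$ for~$s \in S$.
For a word~$P = p_1 \dots p_k$, we write~$\Dem(P) := p_1 * \dots * p_k$.
The following facts are standard forms of the subword and lifting properties of the Bruhat order, see~\cite[Sect.~2.2]{BjornerBrenti} and~\cite[Sect.~3]{KnutsonMiller}.
\begin{enumerate}[(D1)]
\item The product~$x*y$ is order preserving in~$x$ and in~$y$. It equals~$xy$ when~$xy$ is reduced.
\item The elements below~$x*y$ are exactly the products~$x'y'$ with~$x' \le x$ and~$y' \le y$.
\item There is~$x' \le x$ such that~$x*y = x'y$ and this product is reduced.
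\item For~$s \in S$, we have~$x \le s*y \iff \min(x,sx) \le y$ and~$x \le y*s \iff \min(x,xs) \le y$.
\end{enumerate}
As~$y*s = y$ when~$ys < y$, the first fact also gives
\begin{equation}
\label{eq:descent}
x \le y \text{ and } ys < y \quad\Longrightarrow\quad xs \le y.
\end{equation}

\section{Lattice of translated Bruhat intervals}
\label{sec:lattice}

In this section, we show that~$\equiv_z$ is determined by the covers it contracts (Section~\ref{subsec:classes}), that it is a lattice congruence (Section~\ref{subsec:congruence}), and that its classes are simplicial (Section~\ref{subsec:cones}).
The group~$W$ may be infinite.

\subsection{Translation classes}
\label{subsec:classes}

\begin{definition}
For~$z \in W$, the \defn{translation congruence}~$\equiv_z$ is the equivalence relation on~$W$ in which~$\pi \equiv_z \sigma$ if~$x \mapsto x\pi^{-1}\sigma$ is a poset isomorphism from~$[\pi, z*\pi]$ to~$[\sigma, z*\sigma]$.
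A cover~$\pi \lessdot \pi s$ is a \defn{$z$-wall} if~$\pi s \le z*\pi$.
We also set
\[
B_z(\pi) := [\pi, z*\pi] \, \pi^{-1}
\qquad\text{and}\qquad
a_z(\pi) := (z*\pi) \, \pi^{-1}.
\]
\end{definition}

By~(D3), we have~$a_z(\pi) \le z$, and the product~$a_z(\pi) \, \pi$ is reduced.

\begin{proposition}
\label{prop:classes}
The following assertions are equivalent for~$\pi, \sigma \in W$:
\begin{enumerate}[(i)]
\item $\pi \equiv_z \sigma$,
\item $B_z(\pi) = B_z(\sigma)$ and~$a_z(\pi) = a_z(\sigma)$,
\item no shortest gallery from~$\pi$ to~$\sigma$ contains a $z$-wall,
\item some gallery from~$\pi$ to~$\sigma$ contains no $z$-wall.
\end{enumerate}
In particular, the classes of~$\equiv_z$ are convex, and a cover joins two distinct classes if and only if it is a $z$-wall.
\end{proposition}

\begin{example}
\label{exm:A2}
In type~$A_2$ with~$z = st$, the intervals~$[\pi, z*\pi]$ are
\[
[e,st], \qquad [s,sts], \qquad [t,st], \qquad [st,sts], \qquad [ts,sts], \qquad [sts,sts].
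\]
All covers are $z$-walls except~$t \lessdot ts$, and indeed~$[ts,sts] = [t,st] \, s$.
The quotient is the Tamari lattice with five elements.
\end{example}

The proof of Proposition~\ref{prop:classes} relies on two lemmas.

\begin{lemma}
\label{lem:translation}
If a cover~$\pi \lessdot \pi s$ is not a $z$-wall, then~$\pi \equiv_z \pi s$.
\end{lemma}

\begin{proof}
Let~$v := z*\pi$, so that~$\pi s \not\le v$.
Each~$x \in [\pi,v]$ satisfies~$xs > x$, as otherwise~\eqref{eq:descent} would give~$\pi s \le x \le v$.
In particular, $z*(\pi s) = v*s = vs$.
By~(D4), the map~$x \mapsto xs$ is an order embedding of~$[\pi,v]$ into~$[\pi s, vs]$.
Now let~$x' \in [\pi s, vs]$ and~$x := \min(x', x's)$.
Applying~(D4) to~$x' \le v*s$ and to~$\pi s \le x*s$, we get~$\pi \le x \le v$.
Since~$\pi s \le x'$ while~$\pi s \not\le v$, we have~$x' \ne x$, hence~$x' = xs$.
The embedding is thus surjective.
\end{proof}

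\begin{lemma}
\label{lem:separation}
Assume that~$B_z(\pi) = B_z(\sigma)$ and~$a_z(\pi) = a_z(\sigma)$.
Let~$s \in S$ be such that the hyperplane between~$\pi$ and~$\pi s$ separates~$\pi$ from~$\sigma$.
Then the cover between~$\pi$ and~$\pi s$ is not a $z$-wall.
\end{lemma}

\begin{proof}
Let~$\beta \in \Phi^+$ be such that~$\pi s = s_\beta \pi$, and set~$a := a_z(\pi)$ and~$v := z*\pi = a\pi$.

If~$\pi s > \pi$, then~$s_\beta \sigma < \sigma$. Hence~$s_\beta \notin B_z(\sigma) = B_z(\pi)$, which means that~$\pi s \not\le v$.

Assume now that~$\pi s < \pi$, so that~$\beta \in \Inv(\pi)$ and~$\sigma^{-1}(\beta) \in \Phi^+$.
As~$a\pi$ is reduced, the root~$a(\beta)$ is positive.
Its image by~$(a\sigma)^{-1}$ is positive too, and therefore
\begin{equation}
\label{eq:tooLarge}
a s_\beta \sigma = s_{a(\beta)} \, a\sigma > a\sigma = z*\sigma.
\end{equation}
Let~$v' := z*(\pi s)$. Since~$v = v'*s$, either~$v' = v$ or~$v' = vs < v$.
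In the first case, we have~$a s_\beta = v'(\pi s)^{-1} = a_z(\pi s) \le z$, so that~$a s_\beta \sigma \le z*\sigma$ by~(D2), contradicting~\eqref{eq:tooLarge}.
Hence~$v' = vs = a s_\beta \pi$.
If~$\pi s \lessdot \pi$ were a $z$-wall, then~$v'$ would lie in~$[\pi,v]$.
This would give~$a s_\beta \in B_z(\pi) = B_z(\sigma)$, which again contradicts~\eqref{eq:tooLarge}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
The implications (i)~$\Rightarrow$~(ii) and (iii)~$\Rightarrow$~(iv) are clear, and Lemma~\ref{lem:translation} gives (iv)~$\Rightarrow$~(i).
Assume~(ii), and consider a shortest gallery~$\pi, \pi s, \dots, \sigma$.
Its first step is not a $z$-wall by Lemma~\ref{lem:separation}.
By Lemma~\ref{lem:translation}, the pair~$(\pi s, \sigma)$ still satisfies~(ii).
We obtain~(iii) by induction on the length of the gallery.
\end{proof}

\subsection{Translation congruence}
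\label{subsec:congruence}

To apply Proposition~\ref{prop:polygons}, we locate the $z$-walls in a polygon.

\begin{lemma}
\label{lem:polygon}
In a polygon~$\pi W_{s,t}$ with minimal element~$\pi$,
\begin{enumerate}
\item if~$\pi s \le z*\pi$, then both covers parallel to~$s$ are $z$-walls,
\item if some cover not parallel to~$t$ is a $z$-wall, then~$\pi s \le z*\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$v := z*\pi$. A cover~$\pi a \lessdot \pi a r$ of the polygon is a $z$-wall if and only if~$\pi a r \le v*a$.

For~(1), assume that~$ar = sa$. Then~$\pi a r = (\pi s)*a \le v*a$ by~(D1).

For~(2), assume that~$\pi a r \le v*a$ and~$ar \ne ta$.
By~(D2), we can write~$\pi a r = v'a'$ with~$v' \le v$ and~$a' \le a$.
Then~$v' = \pi x$, where~$x \in W_{s,t}$ satisfies~$xa' = ar$.
If~$x$ were~$e$ or~$t$, then~$\ell(xa') = \ell(a)+1$ would force~$x = t$ and~$a' = a$, contradicting~$ar \ne ta$.
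Thus~$s \le x$, and we get~$\pi s = \pi*s \le \pi*x = v' \le v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let~$E$ be the set of covers of~$[e,\omega]_R$ which are not $z$-walls.
Assume that~$E$ contains a cover parallel to~$s$ in a polygon~$\pi W_{s,t}$ of~$[e,\omega]_R$.
Then~$\pi s \not\le z*\pi$ by Lemma~\ref{lem:polygon}\,(1), so that~$E$ contains all covers of this polygon not parallel to~$t$ by Lemma~\ref{lem:polygon}\,(2).
By Proposition~\ref{prop:polygons}, the connected components of~$E$ are the classes of a lattice congruence.
As~$[e,\omega]_R$ is convex, Proposition~\ref{prop:classes} shows that these components are the classes of the restriction of~$\equiv_z$.
\end{proof}

\begin{remark}
If~$y \le z$, then every $y$-wall is a $z$-wall by~(D1), so that~$\equiv_z$ refines~$\equiv_y$.
There is a single class for~$z = e$. When~$W$ is finite, all classes are singletons for~$z = \wo$.
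\end{remark}

\subsection{Simplicial cones}
\label{subsec:cones}

We now prove Theorem~\ref{thm:B}.
We follow the induction on length and rank that N.~Reading and D.~Speyer used for Coxeter elements~\cite{Reading-sortable, ReadingSpeyer-infinite}.
Their induction moves an initial letter of~$c$ to the end.
The next lemma shows that this can be done for any element, provided that the letter is put back with a Demazure product.

\begin{lemma}
\label{lem:rotation}
Let~$s \in S$ and~$y \in W$, and let~$\pi \lessdot \pi t$ be a cover.
\begin{enumerate}
\item If~$\pi t = s\pi$, then this cover is a $z$-wall for all~$z$ with~$s \in \supp(z)$.
\item If~$\pi t \ne s\pi$ and~$s\pi > \pi$, then it is an $(s*y)$-wall if and only if it is a $y$-wall.
\item If~$s\pi < \pi$, then it is an $(s*y)$-wall if and only if~$s\pi \lessdot s\pi t$ is a $(y*s)$-wall.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(1), we have~$\pi t = s*\pi \le z*\pi$.
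In~(2) and~(3), the elements~$\pi$ and~$\pi t$ lie on the same side of the hyperplane of~$s$.
By~(D4), the cover is an $(s*y)$-wall if and only if~$\min(\pi t, s\pi t) \le y*\pi$.
In~(2), this reads~$\pi t \le y*\pi$.
In~(3), it reads~$s\pi t \le y*\pi = (y*s)*(s\pi)$.
\end{proof}

\begin{definition}
\label{def:cone}
We define a set of roots~$\Cone_z(\pi)$ by induction on~$\ell(z) + \ell(\pi)$.
Let~$\Cone_e(\pi) := \varnothing$.
For~$z \ne e$, fix a reduced product~$z = sy$ with~$s \in S$, and let
\[
\Cone_z(\pi) :=
\begin{cases}
s \big( \Cone_{y*s}(s\pi) \big) & \text{if } s\pi < \pi, \\
\Cone_y(\pi) & \text{if } s\pi > \pi \text{ and } s \in \supp(y), \\
\Cone_y(\pi) \cup \{\alpha_s\} & \text{if } s\pi > \pi \text{ and } s \notin \supp(y).
\end{cases}
\]
\end{definition}

The induction is well founded since~$\ell(y*s) \le \ell(z)$.
Theorem~\ref{thm:B} is contained in the following statement.

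\begin{theorem}
\label{thm:cones}
The set~$\Cone_z(\pi)$ is a basis of the span of~$\set{\alpha_r}{r \in \supp(z)}$, and the $\equiv_z$-class of~$\pi$ is~$\set{\sigma \in W}{\Cone_z(\pi) \subseteq \sigma(\Phi^+)}$.
\end{theorem}

\begin{proof}
This is clear for~$z = e$, and we follow the induction of Definition~\ref{def:cone}.
The first claim passes through each of the three cases. For the first case, note that~$\supp(y*s) = \supp(z)$ contains~$s$, so that~$s$ preserves the span.

For the second claim, recall from Proposition~\ref{prop:classes} that the classes are the connected components left when the walls are deleted from the Hasse diagram.
Let
\[
W^+ := \set{\sigma}{s\sigma > \sigma} = \set{\sigma}{\alpha_s \in \sigma(\Phi^+)}
\qquad\text{and}\qquad
W^- := W \smallsetminus W^+.
\]
By Lemma~\ref{lem:rotation}\,(1), both sets are unions of $\equiv_x$-classes for any~$x$ whose support contains~$s$.

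If~$\pi \in W^-$, then by Lemma~\ref{lem:rotation}\,(3), the bijection~$\sigma \mapsto s\sigma$ from~$W^-$ to~$W^+$ sends the $\equiv_z$-class of~$\pi$ to the $\equiv_{y*s}$-class of~$s\pi$.
Thus~$\sigma \equiv_z \pi$ if and only if~$\Cone_{y*s}(s\pi) \subseteq s\sigma(\Phi^+)$, as required.

If~$\pi \in W^+$, let~$X$ be the $\equiv_y$-class of~$\pi$.
By Lemma~\ref{lem:rotation}\,(2), the $z$-walls and the $y$-walls coincide inside~$W^+$.
The $\equiv_z$-class of~$\pi$ is therefore the connected component of~$\pi$ in~$X \cap W^+$.
This intersection is convex, hence connected, so that the class is~$X \cap W^+$.
This settles the third case, and also the second one, in which~$X \subseteq W^+$.
\end{proof}

For a crystallographic root system, the same induction shows that~$\Cone_z(\pi)$ is a basis of the root lattice of~$\supp(z)$.

\begin{example}
\label{exm:Cambrian}
Let~$z = c$ be a Coxeter element with initial letter~$s$.
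Then~$y*s = scs$, while~$y = sc$ is a Coxeter element of the parabolic subgroup~$W_J$ with~$J := S \smallsetminus \{s\}$.
By Theorem~\ref{thm:cones}, the $\equiv_y$-class of~$\sigma$ only depends on the inversions of~$\sigma$ in the root system of~$W_J$, that is, on its projection~$\sigma_J \in W_J$.
The proof above thus shows that~$\pi \equiv_c \sigma$ if and only if either~$\pi, \sigma \in W^-$ and~$s\pi \equiv_{scs} s\sigma$, or~$\pi, \sigma \in W^+$ and~$\pi_J \equiv_{sc} \sigma_J$.
This recursion characterizes the fibers of the projection to $c$-sortable elements~\cite{Reading-sortable, ReadingSpeyer-infinite}.
Hence~$\equiv_c$ is the $c$-Cambrian congruence.
In Example~\ref{exm:A2}, the class~$\{t, ts\}$ is given by~$\Cone_{st}(t) = \{\alpha_s, -\alpha_t\}$.
\end{example}

\begin{example}
\label{exm:A3}
In type~$A_3$, write~$ij\cdots$ for the product~$\tau_i \tau_j \cdots$ of simple transpositions.
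By~(D4), the cover below a join irreducible element~$x$ is a $z$-wall if and only if~$x \le z$, except for~$x = 2132$ where the condition is~$213 \le z$.
Counting the elements whose lower covers are all $z$-walls gives the following values.
\[
\begin{array}{l|ccccc}
z & 123 & 1232 & 2132 & 12312 & 12321 \\
\hline
|W/{\equiv_z}| & 14 & 18 & 20 & 22 & 24
\end{array}
\]
\end{example}

\section{Subword complexes}
\label{sec:subwordComplexes}

From now on, $W$ is finite.
We first rephrase linear extensions of facets in terms of walks in~$W$ (Section~\ref{subsec:walks}) and describe these walks for the words~$PQP'$ (Section~\ref{subsec:facet}).
We then prove the two parts of Theorem~\ref{thm:C} (Sections~\ref{subsec:refinement} and~\ref{subsec:Minkowski}).

\subsection{Linear extensions and walks}
\label{subsec:walks}

Let~$M = m_1 \dots m_n$ be a word on~$S$.
A \defn{facet} of the subword complex~$\SC(M,\omega)$ is a set~$I \subseteq [n]$ whose complement spells a reduced expression of~$\omega$~\cite{KnutsonMiller}.
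Its \defn{root configuration}~$\Roots(I)$ consists of the roots~$\rf_I(i) := x_{i-1}(\alpha_{m_i})$ for~$i \in I$, where~$x_i$ is the ordered product of the letters~$m_j$ with~$j \le i$ and~$j \notin I$~\cite{CeballosLabbeStump}.
A \defn{linear extension} of~$I$ is an element~$\pi$ with~$\Roots(I) \subseteq \pi(\Phi^+)$.
We need two known results.

\begin{theorem}[{\cite[Thms.~B and~C]{BCCP}}, see also~\cite{JahnStump}]
\label{thm:partition}
If~$\SC(M,\omega)$ is non-empty, then each~$\pi \in [e,\omega]_R$ is a linear extension of exactly one facet.
If~$M$ contains a reduced expression of~$\wo$, then all linear extensions of all facets lie in~$[e,\omega]_R$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~4.4]{JahnStump}}]
\label{thm:brick}
The brick polyhedron~$\Brick(M,\omega)$ has a vertex for each facet~$I$ admitting a linear extension, and no other vertex. Its tangent cone at this vertex is generated by~$\Roots(I)$.
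\end{theorem}

The \defn{subword complex equivalence}~$\equiv_{M,\omega}$ identifies two elements of~$[e,\omega]_R$ when they are linear extensions of the same facet.
Its classes are convex by definition.

The \defn{walk} of~$I \subseteq [n]$ from~$\pi$ is the sequence~$\pi_i := x_i^{-1}\pi$.
In other words, $\pi_0 = \pi$, and~$\pi_i = \pi_{i-1}$ for~$i \in I$ (a \defn{pause}), while~$\pi_i = m_i \pi_{i-1}$ for~$i \notin I$.
The walk of a facet ends at~$\omega^{-1}\pi$.
Given~$s \in S$, we call a pause~$i$ \defn{$s$-critical} if~$m_i \pi_{i-1} = \pi_{i-1} s > \pi_{i-1}$.

\begin{lemma}
\label{lem:walks}
Let~$I$ be a facet, and consider its walk from~$\pi$.
\begin{enumerate}
\item The element~$\pi$ is a linear extension of~$I$ if and only if~$m_i \pi_{i-1} > \pi_{i-1}$ at each pause~$i$.
\item In that case, $\pi s$ is a linear extension of~$I$ if and only if no pause is $s$-critical.
\end{enumerate}
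\end{lemma}

\begin{proof}
We have~$\pi^{-1}(\rf_I(i)) = \pi_{i-1}^{-1}(\alpha_{m_i})$, which proves~(1).
The only root of~$\pi(\Phi^+)$ which is not in~$\pi s(\Phi^+)$ is~$\pi(\alpha_s)$.
It equals~$\rf_I(i)$ if and only if~$\pi_{i-1}(\alpha_s) = \alpha_{m_i}$, which proves~(2).
\end{proof}

The \defn{descending walk} from~$w \in W$ along a word~$P = p_1 \dots p_k$ is given by~$w_0 := w$ and~$w_i := \min(w_{i-1}, p_i w_{i-1})$.
We denote its endpoint by~$P \triangleright w$.
Its pauses satisfy the condition of Lemma~\ref{lem:walks}\,(1).
The other letters spell a reduced expression of an element~$x$ such that~$w = x \, (P \triangleright w)$ is a reduced product.
Applying~(D4) once for each letter, we get for all~$v \in W$ that
\begin{equation}
\label{eq:adjunction}
w \le \Dem(P) * v \iff P \triangleright w \le v.
\end{equation}

\subsection{The facet of a linear extension}
\label{subsec:facet}

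Fix~$P$, $P'$, $\omega$ and~$z$ as in Theorem~\ref{thm:C}, and let~$\overleftarrow{P'}$ be the reverse of~$P'$.
Set
\[
\bar\omega := \wo\omega^{-1}
\qquad\text{and}\qquad
z' := \big( \wo \Dem(P') \wo \big) * \bar\omega,
\qquad\text{so that}\qquad
z = \Dem(P) * z'.
\]
Since~$\ell(\bar\omega\pi) = \ell(\wo) - \ell(\pi^{-1}\omega)$, we have~$\pi \le_R \omega$ if and only if the product~$\bar\omega\pi$ is reduced.
Fix also~$\pi \le_R \omega$, and define
\[
u := P \triangleright \pi,
\qquad
u' := \overleftarrow{P'} \triangleright (\omega^{-1}\pi)
\qquad\text{and}\qquad
v := \wo u'.
\]

\begin{lemma}
\label{lem:right}
We have~$v = z'*\pi$. Moreover, $\pi \le \wo w \le v$ for each element~$w$ of the descending walk from~$\omega^{-1}\pi$ along~$\overleftarrow{P'}$.
\end{lemma}

\begin{proof}
For~$p \in S$, we have~$\wo \min(w,pw) = (\wo p \wo) * (\wo w)$.
Once multiplied by~$\wo$, the walk thus starts at~$\bar\omega\pi = \bar\omega*\pi \ge \pi$, and proceeds by left Demazure multiplications by the conjugates of the letters of~$P'$, from the last to the first.
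\end{proof}

\begin{lemma}
\label{lem:facet}
Let~$Q$ be a reduced expression of~$\wo$.
The product~$\mu := u u'^{-1}$ is reduced, and~$\SC(Q,\mu)$ has a unique facet~$J$ with linear extension~$u$.
If~$I$ denotes the facet of~$\SC(PQP',\omega)$ with linear extension~$\pi$, then the walk of~$I$ from~$\pi$ is the concatenation of
\begin{itemize}
\item the descending walk from~$\pi$ to~$u$ along~$P$,
\item the walk of~$J$ from~$u$ to~$u'$ along~$Q$,
\item the reverse of the descending walk from~$\omega^{-1}\pi$ to~$u'$ along~$\overleftarrow{P'}$.
\end{itemize}
\end{lemma}

\begin{proof}
The two descending walks give reduced products~$\pi = xu$ and~$\pi^{-1}\omega = u'^{-1}x'$, where~$x$ and~$x'$ are spelled by the letters of~$P$ and~$P'$ which are not pauses.
As~$\pi \le_R \omega$, the whole product~$\omega = x \, u \, u'^{-1} x'$ is reduced.
In particular~$u \le_R \mu$, so that~$J$ exists and is unique by Theorem~\ref{thm:partition}.
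Its walk from~$u$ ends at~$\mu^{-1}u = u'$.
The concatenation in the statement is therefore the walk of a facet of~$\SC(PQP',\omega)$, and~$\pi$ is a linear extension of this facet by Lemma~\ref{lem:walks}\,(1).
\end{proof}

\subsection{Common refinement}
\label{subsec:refinement}

We keep these notations, and fix~$s \in S$ with~$\pi \lessdot \pi s$.
Each element~$w$ of the descending walk from~$\pi$ is a suffix of~$\pi$, and thus satisfies~$ws > w$.
In particular~$us > u$.
We look for $s$-critical pauses, first along~$P$ and then along~$Q$.

\begin{lemma}
\label{lem:left}
The cover~$\pi \lessdot \pi s$ is a $z$-wall if and only if the descending walk from~$\pi$ along~$P$ has an $s$-critical pause or~$us \le v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:right} and~\eqref{eq:adjunction}, the cover is a $z$-wall if and only if~$P \triangleright (\pi s) \le v$.
When~$ws > w$, a letter~$p$ shortens~$ws$ on the left if and only if it shortens~$w$, unless~$pw = ws$.
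Hence, until the first $s$-critical pause, the descending walk from~$\pi s$ is the descending walk from~$\pi$ multiplied by~$s$ on the right.
If there is such a pause, the two walks merge there, and~$P \triangleright (\pi s) = u \le \pi \le v$.
Otherwise, $P \triangleright (\pi s) = us$.
\end{proof}

The next lemma is where Bruhat intervals enter the picture.
Its first half uses the classical correspondence between subwords of a reduced expression of~$\wo$ and chains which are increasing for the associated reflection order~\cite{Dyer}.

\begin{lemma}
\label{lem:middle}
We have~$us \le v$ if and only if there is a reduced expression~$Q$ of~$\wo$ for which the walk of the facet~$J$ of Lemma~\ref{lem:facet} has an $s$-critical pause.
\end{lemma}

\begin{proof}
Let~$Q = q_1 \dots q_N$ be a reduced expression of~$\wo$, and let~$u = w_0, \dots, w_N = u'$ be the walk of~$J$.
Set~$v_j := q_1 \cdots q_j \, w_j$, so that~$v_0 = u$ and~$v_N = \wo u' = v$.
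If~$j \notin J$, then~$v_j = v_{j-1}$.
If~$j \in J$, then~$v_j = s_\gamma v_{j-1}$ with~$\gamma := q_1 \cdots q_{j-1}(\alpha_{q_j})$.
The root~$\gamma$ is positive as~$Q$ is reduced, and~$v_{j-1}^{-1}(\gamma) = w_{j-1}^{-1}(\alpha_{q_j})$ is positive by Lemma~\ref{lem:walks}\,(1). Hence~$v_j > v_{j-1}$.
We have thus obtained a chain
\[
u = v_0 \le v_1 \le \dots \le v_N = v
\]
in Bruhat order.
If the pause~$j$ is $s$-critical, then~$v_j = v_{j-1} s$, and~$us = u*s \le v_{j-1}*s = v_j \le v$.

Conversely, assume that~$us \le v$.
Choose~$Q = U s V$, where~$U$ and~$V$ are reduced expressions of~$u$ and~$(us)^{-1}\wo$.
Multiplication by~$\wo$ reverses the Bruhat order, so that~$u'^{-1} = v^{-1}\wo \le (us)^{-1}\wo$.
Hence~$\SC(V, u'^{-1})$ is non-empty, and it has a facet~$J'$ with linear extension~$e$ by Theorem~\ref{thm:partition}.
Consider the walk which goes from~$u$ to~$e$ along~$U$ without any pause, pauses at the letter~$s$, and then follows the walk of~$J'$ from~$e$ to~$u'$.
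As the product~$\mu = u u'^{-1}$ is reduced, this is the walk of a facet of~$\SC(Q,\mu)$.
By Lemma~\ref{lem:walks}\,(1), this facet is~$J$.
Its pause at the letter~$s$ is $s$-critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\,(1)]
Both the common refinement and the restriction of~$\equiv_z$ to~$[e,\omega]_R$ have convex classes.
It is thus enough to compare them on a cover~$\pi \lessdot \pi s$ of~$[e,\omega]_R$.
By Lemma~\ref{lem:walks}\,(2), we must show that this cover is a $z$-wall if and only if the walk of Lemma~\ref{lem:facet} has an $s$-critical pause for some~$Q$.

By Lemmas~\ref{lem:left} and~\ref{lem:middle}, the cover is a $z$-wall if and only if, for some~$Q$, there is such a pause along~$P$ or along~$Q$.
It remains to check that an $s$-critical pause along~$P'$ also forces a $z$-wall.
Let~$w$ be the element of the walk at this pause.
Then~$ws > w$, hence~$\wo w s < \wo w$.
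From Lemma~\ref{lem:right} and~\eqref{eq:descent}, we get~$\pi s \le \wo w \le v \le z*\pi$.
\end{proof}

When~$P$ and~$P'$ are empty, we have~$z = \bar\omega$ and~$z*\pi = \bar\omega\pi$ for all~$\pi \le_R \omega$.
The pipe dream congruence of~\cite{BCCP} is the relation~$\equiv_{Q,\omega}$ for one particular reduced expression~$Q$ of~$\wo$ in the symmetric group, read on the triangular shape.
This gives the following consequence.

\begin{corollary}
\label{coro:pipeDreams}
Two elements~$\pi, \sigma \le_R \omega$ are linear extensions of a common facet of~$\SC(Q,\omega)$ for every reduced expression~$Q$ of~$\wo$ if and only if the translation~$x \mapsto x\pi^{-1}\sigma$ is an isomorphism from~$[\pi, \bar\omega\pi]$ to~$[\sigma, \bar\omega\sigma]$.
In particular, the lattice of acyclic pipe dreams of a permutation~$\omega$ is a quotient of the lattice~$[e,\omega]_R/{\equiv_{\bar\omega}}$.
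\end{corollary}

\subsection{Minkowski sums of brick polyhedra}
\label{subsec:Minkowski}

We first check that restricting to~$[e,\omega]_R$ does not cut the cones of Theorem~\ref{thm:cones}.

\begin{lemma}
\label{lem:union}
With~$z$ as in Theorem~\ref{thm:C}, the interval~$[e,\omega]_R$ is a union of classes of~$\equiv_z$.
\end{lemma}

\begin{proof}
A cover with exactly one endpoint in~$[e,\omega]_R$ has the form~$\pi \lessdot \pi s$, where the product~$\bar\omega\pi$ is reduced while the product~$\bar\omega(\pi s)$ is not.
Then~$\bar\omega\pi s < \bar\omega\pi$, and~\eqref{eq:descent} gives~$\pi s \le \bar\omega\pi \le z*\pi$.
This cover is thus a $z$-wall.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\,(2)]
Let~$D$ be the closed fundamental chamber. We use inner normal fans.
By Theorems~\ref{thm:partition} and~\ref{thm:brick}, the maximal normal cones of~$\Brick(PQP',\omega)$ are the unions~$\bigcup_{\pi \in X} \pi(D)$ for the classes~$X$ of~$\equiv_{PQP',\omega}$.
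These fans all have the same support, and the normal fan of the Minkowski sum is their common refinement.
By part~(1), its maximal cones correspond to the classes of~$\equiv_z$ in~$[e,\omega]_R$.

By Lemma~\ref{lem:union} and Theorem~\ref{thm:cones}, the cone of the class of~$\pi$ is dual to the cone generated by~$\Cone_z(\pi)$.
The tangent cone of the sum at the corresponding vertex is thus generated by $|\supp(z)|$ linearly independent vectors.
Hence the sum is simple of dimension~$|\supp(z)|$.

Two vertices are joined by an edge if and only if their normal cones share a facet, that is, if and only if some cover~$\pi \lessdot \pi s$ joins the two classes.
These pairs of classes are the cover relations of the quotient.
The edge then goes from the class of~$\pi$ to the class of~$\pi s$ in the direction of the positive root~$\pi(\alpha_s)$.
Any linear functional positive on~$\Phi^+$ therefore orients the bounded graph as the Hasse diagram of~$[e,\omega]_R/{\equiv_z}$.
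\end{proof}

\begin{corollary}
\label{coro:polytope}
For any~$z \in W$ and any reduced expression~$P$ of~$z$, the Hasse diagram of~$W/{\equiv_z}$ is the oriented graph of the simple polytope~$\sum_Q \Brick(PQ,\wo)$.
In particular, it is regular of degree~$|\supp(z)|$.
\end{corollary}

\begin{example}
In type~$A_3$, take~$P = \tau_1\tau_2\tau_3$, an empty word~$P'$, and~$\omega = \wo$.
For~$Q = \tau_2\tau_1\tau_2\tau_3\tau_2\tau_1$, the brick polytope of~$PQ$ has $12$ vertices and its graph does not define a lattice~\cite{PilaudStump, BCCP}.
By Corollary~\ref{coro:polytope}, adding the brick polytopes for the $15$ other reduced expressions of~$\wo$ turns it into an associahedron, whose graph is the Tamari lattice.
Replacing~$P$ by any word with Demazure product~$\tau_2\tau_1\tau_3\tau_2$, the sum becomes a simple polytope with $20$ vertices by Example~\ref{exm:A3}.
\end{example}

\section{Further topics on translation congruences}
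\label{sec:further}

We conclude with two interpretations of~$\equiv_z$, in the flag variety (Section~\ref{subsec:Richardson}) and in the preprojective algebra (Section~\ref{subsec:preprojective}).

\subsection{Richardson varieties}
\label{subsec:Richardson}

We first show that in a finite Coxeter group, the set~$B_z(\pi)$ alone determines the class of~$\pi$.

\begin{proposition}
\label{prop:sets}
We have~$\pi \equiv_z \sigma$ if and only if~$B_z(\pi) = B_z(\sigma)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:classes}, it suffices to recover~$a_z(\pi)$ from~$B_z(\pi)$.
Fix a point~$p$ in the interior of the fundamental chamber.
For~$u \le v$, the Bruhat interval polytope~$\conv \set{x(p)}{x \in [u,v]}$ has one vertex for each~$x \in [u,v]$.
Each of its faces is the polytope of a subinterval, by~\cite{TsukermanWilliams} in type~$A$ and~\cite[Thm.~5.1]{CaselliDAdderioMarietti} in general.
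The endpoints of an edge thus have lengths differing by one.
Moreover, $\langle x(p), p \rangle$ strictly decreases along the Bruhat order.
From any vertex~$x(p)$, an edge path which increases this functional reaches~$u(p)$, after exactly~$\ell(x) - \ell(u)$ steps.
Hence~$\ell(x) - \ell(u)$ is the distance from~$u(p)$ to~$x(p)$ in the graph of the polytope, and~$v(p)$ is the unique vertex farthest from~$u(p)$.

Apply this to the interval~$[\pi^{-1}, (z*\pi)^{-1}]$, and transform the polytope by~$\pi$.
We find that~$a_z(\pi)^{-1}(p)$ is the unique vertex of~$\conv \set{b^{-1}(p)}{b \in B_z(\pi)}$ farthest from~$p$.
\end{proof}

Let now~$G$ be a connected complex semisimple group, with opposite Borel subgroups~$B$ and~$B^-$, torus~$T = B \cap B^-$ and Weyl group~$W$.
We identify~$W$ with the set of $T$-fixed points of~$G/B$.
The \defn{Richardson variety}
\[
X_u^v := \overline{B^- u B/B} \cap \overline{B v B/B}
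\]
is $T$-stable, and its set of fixed points is~$[u,v]$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We use a classical observation, see also~\cite{BGST}.
If a point lies in the cell~$BxB/B$ or in the cell~$B^-xB/B$, then~$x$ belongs to the closure of its $T$-orbit.
Therefore~$X_u^v$ is the largest closed $T$-stable subset of~$G/B$ whose fixed points all lie in~$[u,v]$.
Translating by~$\pi$, we see that the set of fixed points of~$Y_z(\pi)$ is~$\set{b^{-1}}{b \in B_z(\pi)}$, and that~$Y_z(\pi)$ is the largest closed $T$-stable subset with these fixed points.
Thus~$Y_z(\pi) = Y_z(\sigma)$ if and only if~$B_z(\pi) = B_z(\sigma)$, and we conclude by Proposition~\ref{prop:sets}.
\end{proof}

Since~$G$ is connected, translations preserve homology classes.
The Schubert structure constant~$c_{u,x}^v$ is the integral of the Schubert class of~$x$ over~$X_u^v$.
Moreover, by~\cite{KSSB} (where the formula in ordinary cohomology is credited to D.~Kim), the class of the regular semisimple Lusztig variety~$\mathcal{Y}_z$ is the sum of the classes of the varieties~$X_u^{uz^{-1}}$ over all reduced products~$uz^{-1}$.
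Setting~$\pi = u^{-1}$, we obtain the following identities.

\begin{corollary}
For any~$x, z \in W$, the structure constant~$c_{\pi^{-1},\,x}^{(z*\pi)^{-1}}$ only depends on the $\equiv_z$-class of~$\pi$.
Moreover,
\[
[\mathcal{Y}_z] = \sum_X |X| \, [Y_z(X)]
\]
in~$H^*(G/B)$, where~$X$ ranges over the lattice~$[e, z^{-1}\wo]_R/{\equiv_z}$ and the varieties~$Y_z(X)$ are pairwise distinct.
\end{corollary}

\subsection{Preprojective algebras}
\label{subsec:preprojective}

This last comment explains the relation with~\cite{DIRRT} and is not used in our proofs.
Assume that~$W$ is finite and simply laced, and let~$\Pi$ be its preprojective algebra.
There are two-sided ideals~$I_w$ for~$w \in W$ such that~$I_x I_y = I_{x*y}$~\cite{BIRS}, and~$I_x \subseteq I_y$ if and only if~$y \le x$~\cite{ORT}.
The weak order is a lattice of torsion classes of~$\Pi$, in which the cover~$\pi \lessdot \pi s$ is labeled by the left module~$I_\pi / I_{\pi s}$~\cite{IRRT}.
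The ideal~$I_z$ annihilates this label if and only if~$I_{z*\pi} \subseteq I_{\pi s}$, that is, if and only if the cover is a $z$-wall.
By~\cite{DIRRT}, these are the covers which survive in the lattice of torsion classes of~$\Pi/I_z$.
Proposition~\ref{prop:classes} thus identifies this lattice with~$W/{\equiv_z}$, and Theorem~\ref{thm:D} shows that the varieties~$Y_z(\pi)$ are in bijection with the torsion classes of~$\Pi/I_z$.

\end{document}
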